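\documentclass{elsarticle}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{caption}
\usepackage{algorithm, algorithmic}

\newtheorem{theorem}{{\bf Theorem}}
\newtheorem{lemma}[theorem]{{\bf Lemma}}
\newtheorem{example}{{\bf Example}}

\def\bfb{{\boldsymbol{b}}}
\def\bfv{{\boldsymbol{v}}}
\def\bfx{{\boldsymbol{x}}}
\def\bfy{{\boldsymbol{y}}}
\def\mB{\boldsymbol{B}}
\def\mC{\boldsymbol{C}}
\def\mI{\boldsymbol{I}}
\def\mQ{\boldsymbol{Q}}
\def\mX{\boldsymbol{X}}
\def\mY{\boldsymbol{Y}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\KK{\mathbb{K}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\CCC{\mathcal{C}}
\def\RRR{\mathcal{R}}
\def\OOO{\mathcal{O}}
\def\tOOO{\tilde{\mathcal{O}}}
\def\rmT{{\mathrm{T}}}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\begin{frontmatter}
\title{Symmetry Detection of Rational Curves\\ in Quasi-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

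\begin{abstract}
We give a deterministic algorithm that computes all Euclidean symmetries of a properly parametrized rational curve of degree $m$, with $L$-bit coefficients, in $\tOOO(mL)$ bit operations. It works in any fixed dimension. For space curves the bound is optimal up to logarithmic factors, and it replaces the bound of $\tOOO(m^5)$ arithmetic operations of Alc\'azar, Hermoso and Muntingh~\cite{AHM15}. We also answer a question of these authors, by showing that the arc length condition in their symmetry criterion does not follow from the condition on curvature and torsion.
\end{abstract}
\end{frontmatter}

\section{Introduction}
\noindent A symmetry of a properly parametrized rational curve induces a M\"obius transformation of the parameter line. Exact methods for symmetry detection first search for this transformation and then recover the isometry from it \cite{AHM14}.

Alc\'azar, Hermoso and Muntingh \cite{AHM15} proved that a M\"obius transformation comes from a symmetry of a space curve exactly when it preserves the curvature, the torsion up to sign, and the arc length. From this criterion they derived an algorithm that takes $\tOOO(m^5)$ integer operations for a curve of degree $m$, or $\OOO(m^4)$ with randomization. These counts ignore the size of the integers. They left open whether the arc length condition is redundant.

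The approach has since been extended to similarities \cite{AHM18} and to affine and projective equivalences \cite{ACG, GCSA}. Methods based on polynomial systems appear in \cite{BLV, HJ}. A related problem is to compute the M\"obius transformations fixing a rational function \cite{GRS} or a binary form. For generic binary forms, Lercier, Ritzenthaler and Sijsling \cite{LRS} do this with a quasi-linear number of field operations. We know of no earlier worst-case bound on the bit complexity of these problems that is close to the size of the input.

In this paper we obtain such a bound. Our main result, Theorem~\ref{th-main}, states that all symmetries of a curve of degree $m$ and bitsize $L$ can be computed deterministically in $\tOOO(mL)$ bit operations. There is no genericity assumption, plane curves and higher dimensions are included, and the symmetries need not be defined over $\QQ$. The result follows from a bound of the same strength for the fixing group of a list of rational functions (Theorem~\ref{th-fix}). In addition, Example~\ref{ex-counter} settles the open problem of \cite{AHM15}. It is a polynomial space curve without symmetries whose curvature and torsion are invariant under $t\mapsto 1-t$.

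The algorithm rests on a balance. If the invariants of the curve have degree about $d$, then there are $\OOO(d)$ candidates to consider and $\OOO(d)$ conditions to check, but the transformations have height only $\OOO(1+L/d)$. We find a short list of candidates $p$-adically and verify them by truncated expansions. Several ingredients have earlier sources. The invariants are those of Cartan's differential signature \cite{Boutin, Calabi, KRV}. Height bounds, reduction modulo primes and fixed points were used in \cite{FMV} to compute automorphisms of rational maps under conjugation. Centering a binary form at the mean of its roots is used in \cite{LRS}.

Section~\ref{sec-prelim} fixes the setting. Section~\ref{sec-detect} contains the criterion, the counterexample, and the algorithm for the M\"obius transformations. Section~\ref{sec-find} recovers the isometries, and Section~\ref{sec-perf} proves the complexity bounds.

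\section{Symmetries of rational curves}\label{sec-prelim}
\noindent Fix $n\geq 2$. Let $\CCC\subset\RR^n$ be an algebraic curve with a \emph{proper}, i.e., birational, parametrization $\bfx(t)$. Its components are quotients of integer polynomials of degree at most $m$ and bitsize at most $L$. They are given in lowest terms, either separately or over a common denominator.

Let $\nu$ be the dimension of the affine hull of $\CCC$. A \emph{symmetry} is an isometry $f(\bfx)=\mQ\bfx+\bfb$ of the hull that preserves $\CCC$. The isometries of $\RR^n$ preserving $\CCC$ arise by combining a symmetry with any orthogonal map of the normal directions.

Put $\Delta_0:=1$ and $\Delta_j:=\det\big(\langle\bfx^{(a)},\bfx^{(b)}\rangle\big)_{1\leq a,b\leq j}$. This rational function is nonzero exactly for $j\leq\nu$. The squared Frenet curvatures are
\begin{equation}\label{eq-curv}
I_j:=\frac{\Delta_{j-1}\Delta_{j+1}}{\Delta_1\Delta_j^2}\in\QQ(t),\qquad 1\leq j<\nu .
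\end{equation}
For a space curve, $I_1=\kappa^2$ and $I_2=\tau^2$. We assume that one of these functions, say $I_*$, is not constant. This excludes only the orbits of one-parameter groups of isometries. For rational curves in $\RR^3$ these are the lines and circles, which are also excluded in \cite{AHM15}. We complete the list with the squared derivative of $I_*$ with respect to arc length,
\begin{equation}\label{eq-sig}
I_\nu:=(I_*')^2/\Delta_1 .
\end{equation}

Take orthonormal coordinates on the hull and extend $\langle\cdot,\cdot\rangle$ bilinearly to $\CC^\nu$. Let $\Gamma_\bfx$ be the group of complex M\"obius transformations $\varphi$ such that
\begin{equation}\label{eq-fund}
\bfx\circ\varphi=\mQ\bfx+\bfb
\end{equation}
for some complex $\mQ,\bfb$ with $\mQ^\rmT\mQ=\mI$. By properness, a symmetry $f$ gives a real element $\bfx^{-1}\circ f\circ\bfx$ of $\Gamma_\bfx$; see \cite[\S2]{AHM15}. Conversely, if $\varphi$ is real then so are $\mQ$ and $\bfb$, because the real points of the curve span the hull. Hence the symmetries correspond bijectively to the real elements of $\Gamma_\bfx$.

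\begin{lemma}\label{lem-real}
If $\varphi\in\Gamma_\bfx$ has two real fixed points, then $\varphi^2$ is the identity.
\end{lemma}
\begin{proof}
After a real change of parameter, $\varphi(t)=\zeta t$. Let $\bfx=\sum\bfv_at^a$ be the Laurent expansion at $0$. By \eqref{eq-fund}, $\mQ\bfv_a=\zeta^a\bfv_a$ for $a\neq0$, so that $\zeta^{2a}\langle\bfv_a,\bfv_a\rangle=\langle\bfv_a,\bfv_a\rangle$. Since $\bfv_a$ is real, $\zeta^{2a}=1$ whenever $\bfv_a\neq0$. Thus $\bfx(\zeta^2t)=\bfx(t)$, and $\zeta^2=1$ by properness.
\end{proof}

Consider a finite group of M\"obius transformations over an algebraically closed field, of order not divisible by the characteristic. It is cyclic, dihedral, $A_4$, $S_4$ or $A_5$ \cite{Beauville}. Each nontrivial element has two fixed points, which form its \emph{axis}. The \emph{order} of an axis is the number of elements fixing both points. We call the group \emph{axial} if it has exactly one axis of order at least $3$, its \emph{main axis}. The non-axial groups are the groups of order at most $2$, the Klein four-group, $A_4$, $S_4$ and $A_5$. They have at most $60$ elements and at most $31$ axes.

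We represent a pair of distinct points by an invertible $2\times2$ matrix $M$ whose columns are their homogeneous coordinates. In the coordinate $u$ with $t=M(u)$, the transformations preserving the pair are the \emph{turns} $u\mapsto zu$ and the \emph{flips} $u\mapsto z/u$ about $M$. A finite group contains the turns with $z^k=1$ for some $k$. It contains either no flips or the flips with $z^k=\gamma$ for some $\gamma$. To \emph{compute} a finite group means to list its elements if it has at most $60$, and otherwise to give $M$, $k$ and possibly $\gamma$ for its main axis.

\section{Symmetry detection}\label{sec-detect}
\noindent We first identify $\Gamma_\bfx$ with the group fixing $I_1,\ldots,I_\nu$. The remainder of the section shows how to compute such a group.

\subsection{A criterion for symmetry}
\noindent The following theorem is a form of the classical signature principle; compare \cite{KRV} for plane curves. We include a proof because we need it over $\CC$ and in all dimensions.

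\begin{theorem}\label{th-crit}
A nonconstant holomorphic germ $\psi$ satisfies $I_j\circ\psi=I_j$ for $j=1,\ldots,\nu$ if and only if it is a M\"obius transformation in $\Gamma_\bfx$.
\end{theorem}
\begin{proof}
Put $\bfy:=\bfx\circ\psi$. By the chain rule, the Gram determinants of $\bfy$ are $(\psi')^{j(j+1)}\Delta_j\circ\psi$. Hence the invariants of $\bfy$ are $I_j\circ\psi$. If $\psi\in\Gamma_\bfx$, then $\bfx$ and $\bfy$ have the same Gram determinants, and so $I_j\circ\psi=I_j$.

Conversely, suppose that $\psi$ fixes every $I_j$. Differentiating $I_*\circ\psi=I_*$ and using \eqref{eq-sig} gives $(\psi')^2\Delta_1\circ\psi=\Delta_1$. By \eqref{eq-curv}, $\bfx$ and $\bfy$ then have the same $\Delta_1,\ldots,\Delta_\nu$.

These determine $g_{ab}:=\langle\bfx^{(a)},\bfx^{(b)}\rangle$ for $a\leq\nu$ and $b\leq\nu+1$. Indeed, if $g_{ab}$ is known for $a,b\leq j$, then $g_{j,j+1}=g_{jj}'/2$ and $g_{a,j+1}=g_{aj}'-g_{a+1,j}$ for $a<j$. The remaining entry $g_{j+1,j+1}$ occurs in $\Delta_{j+1}$ with coefficient $\Delta_j\neq0$.

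So the matrices $\mX:=[\bfx',\ldots,\bfx^{(\nu)}]$ and $\mY:=[\bfy',\ldots,\bfy^{(\nu)}]$ satisfy $\mX^\rmT\mX=\mY^\rmT\mY$ and $\mX^\rmT\mX'=\mY^\rmT\mY'$. It follows that $\mX^{-1}\mX'=\mY^{-1}\mY'$, and that $\mQ:=\mY\mX^{-1}$ is constant and orthogonal. Thus $\bfy=f\circ\bfx$ with $f(\bfx)=\mQ\bfx+\bfb$. The complex curve is irreducible, so $f$ preserves it. Therefore $\psi=\bfx^{-1}\circ f\circ\bfx$ is birational, i.e., a M\"obius transformation.
\end{proof}

The function $I_\nu$ takes over the role of the arc length condition $\|\bfx'\|=\|(\bfx\circ\varphi)'\|$ of \cite{AHM15}. The next example shows that this condition cannot be omitted.

\begin{example}\label{ex-counter}
Let $\bfx$ be the polynomial curve of degree $7$ with $\bfx(0)=0$ and
\[ \bfx'=\rho\,\bfv,\qquad \rho:=\big(1+(1-t)^2\big)^2,\qquad \bfv:=(1-t^2,\ 2t,\ 1+t^2). \]
It is proper, because $t=dx_2/d(x_1+x_3)$ is a rational function on the curve. We have $\|\bfv\|^2=2(1+t^2)^2$, $\|\bfv\times\bfv'\|^2=8(1+t^2)^2$ and $\langle\bfv\times\bfv',\bfv''\rangle=8$. Hence
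\[ \kappa(t)=\tau(t)=\frac{1}{(1+t^2)^2\big(1+(1-t)^2\big)^2}, \]
which is invariant under $t\mapsto1-t$.

Nevertheless, the curve has no nontrivial symmetry. Any $\varphi\in\Gamma_\bfx$ fixes $\infty$, the only pole of $\bfx$. It also preserves $\kappa^2\|\bfx'\|^2dt^2=2\,dt^2/(1+t^2)^2$, and so permutes $\pm i$. Therefore $\varphi(t)=\pm t$, and $\kappa(1)\neq\kappa(-1)$ rules out the minus sign.
\end{example}

\subsection{The fixing group: reduction and heights}\label{sec-setting}
\noindent For the rest of Section~\ref{sec-detect}, let $I_j=A_j/B_j$ be any bounded number of rational functions, not all constant. Here $A_j,B_j$ are integer binary forms of degree $N$ with coefficients at most $2^L$ in absolute value. They may have common factors, which we never cancel over $\ZZ$. By $\deg I_j$ we mean the degree of $I_j$ as a map. The \emph{fixing group}
\[ \Gamma:=\{\varphi\in\mathrm{PGL}_2(\CC)\,:\,I_j\circ\varphi=I_j\text{ for all }j\} \]
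has at most $N$ elements and is stable under the automorphisms of $\CC$. In particular, its elements are algebraic.

Adjoining the fifth powers of the $I_j$ does not change $\Gamma$, so we may assume that some $I_j$ has degree at least $5$. We may also assume $2^L\geq N+1$. Then the coefficient vectors of $A_j,B_j$ have Euclidean norm at most $2^{3L/2}$.

Logarithms are to base $2$, and $\hgt$ is the absolute logarithmic Weil height. The roots $\alpha$ of a nonzero integer form $P$, counted with multiplicity, satisfy \cite[\S1.6]{BG}
\begin{equation}\label{eq-mahler}
\textstyle\sum_\alpha\hgt(\alpha)\leq\log\|P\|_2 .
\end{equation}

Consider the first $6L+1$ primes $p>2N$. For each of them and each $j$, compute the degree of $A_j/B_j$ modulo $p$, taken to be $0$ if one of the two forms vanishes. Fix a prime $p$ and a function $I=A/B$ from the list for which this degree is largest. Call the degree $d$, and put
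\[ h:=\lceil L/d\rceil . \]
Embed the algebraic numbers in an algebraic closure of $\QQ_p$, and denote reduction by a bar. Let $\Lambda$ be the fixing group of $\bar I$ over the algebraic closure of $\FF_p$. By Galois theory, its order divides $d$.

Write $\bar A=EA_0$ and $\bar B=EB_0$, with $A_0,B_0$ coprime of degree $d$. Call a $p$-integral number $a$ \emph{regular} if $A_0-\bar aB_0$ is squarefree and coprime to $E$. This excludes at most $(2d-2)+(N-d)$ residues. For regular $a$, Hensel's lemma shows that $A-aB$ has exactly one root above each of the $d$ points of $\bar I^{-1}(\bar a)$. As $B$ does not vanish at these $d$ roots, they form the set
\begin{equation}\label{eq-Sa}
S_a=\{\alpha\,:\,I(\alpha)=a,\ \bar I(\bar\alpha)=\bar a\}.
\end{equation}

\begin{lemma}\label{lem-prime}
(i) We have $3\leq d\leq\deg I$, and $\deg I_j<2d$ for all $j$.

(ii) Every element of $\Gamma$ has an invertible reduction. Reduction embeds $\Gamma$ in $\Lambda$ and maps the axis of $\varphi$ to the axis of $\bar\varphi$.
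\end{lemma}
\begin{proof}
(i) Let $D=\deg I_j\geq1$. The map $(U,V)\mapsto UA_j+VB_j$ is injective on pairs of forms of degree $D-1$. By Hadamard's inequality, its matrix has a nonzero minor of order $2D$ and absolute value at most $2^{3DL}$. If $I_j$ has degree $d'$ modulo a prime $q$, then the rank modulo $q$ is at most $D+d'$, so $q^{D-d'}$ divides this minor. Hence $d'\leq D/2$ holds for at most $6L$ primes. This gives $D<2d$, and thus $d\geq3$. Finally, reduction cannot increase the degree.

(ii) Scale the matrix of $\varphi\in\Gamma$ to be $p$-integral with nonzero reduction. Suppose that the reduction has rank one, with kernel $\alpha_0$ and image $\alpha_1$. Choose a regular $a$ with $\bar a\neq\bar I(\alpha_0),\bar I(\alpha_1)$. All points of $\varphi(S_a)$ reduce to $\alpha_1$, and no point of $S_a$ does. So $I^{-1}(a)$ has at least $2d$ points, contradicting (i).

If $\varphi$ is nontrivial, the ratio of its eigenvalues is a nontrivial root of unity of order at most $N<p$. The eigenvalues therefore remain distinct after reduction, which proves the remaining claims.
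\end{proof}

We use the following case of a theorem of Bombieri and Zannier \cite{BZ}; see also \cite[\S4.2]{BG}. \emph{There are effective absolute constants $\varepsilon,C_1>0$ such that an irreducible curve of degree at most $2$ in $(\overline{\QQ}{}^*)^2$, other than a translate of a subtorus, has at most $C_1$ points $(\alpha,\beta)$ with $\hgt(\alpha)+\hgt(\beta)\leq\varepsilon$.}

\begin{lemma}\label{lem-height}
(i) The elements of $\Gamma$ and the points of their axes have height $\OOO(h)$.

(ii) There is an effective absolute constant $C_0$ such that, if $d>C_0L$, every element of $\Gamma$ has the form $zt^{\pm1}$ with $\hgt(z)\leq16L/d$.
\end{lemma}
\begin{proof}
Let $D=\deg I\geq d$ and $\varphi\in\Gamma$. At least three integers $a\in[0,2N]$ are not critical values of $I$. For each of them, $I^{-1}(a)$ consists of $D$ distinct roots of $A-aB$. Their heights sum to at most $4L$ by \eqref{eq-mahler}. Since $\varphi$ permutes these points, at least $D/2$ of them satisfy
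\begin{equation}\label{eq-small}
\hgt(\alpha)+\hgt\big(\varphi(\alpha)\big)\leq16L/D .
\end{equation}
Take one such point from each of the three fibers. These points and their images determine $\varphi$, which therefore has height $\OOO(h)$. Its fixed points solve a quadratic equation of height $\OOO(h)$. This proves (i).

By \eqref{eq-small}, the graph of $\varphi$ has at least $D/2-4$ points in the torus with height at most $16L/D$. If $d>C_0L$ and $C_0$ is large enough, the graph must be a translate of a subtorus, i.e., $\varphi(t)=zt^{\pm1}$. Then \eqref{eq-small} bounds $\hgt(z)$.
\end{proof}

\subsection{Testing a candidate}
\noindent Costs are counted in bit operations, and $\tOOO$ hides logarithmic factors. All implied constants are effective. We use the standard quasi-linear algorithms for multiplication, division, remainder trees, gcds over finite fields, Newton and Hensel lifting, and rational reconstruction \cite{GG}.

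Number fields will have bounded degree and will be given by an integral generator. Arithmetic in such fields, forming composita, factoring polynomials of bounded degree, and testing for equality or reality take quasi-linear time. Indeed, these tasks reduce to root approximation and to shortest vectors in fixed dimension \cite{ER, KLL, Pan}. In this subsection, $\KK$ is such a field with a generator of height $\OOO(h)$, and $M$ is a $2\times2$ matrix over $\KK$ with entries of height $\OOO(h)$.

\begin{lemma}\label{lem-rem}
Let $h,k,e\geq1$ be arbitrary, let $c\in\KK$ have height $\OOO(kh)$, and let $P$ be an integer form of degree $N$ and bitsize $L$. The remainder of $P\big(M(u,1)^\rmT\big)$ modulo $(u^k-c)^e$ has coefficients of bitsize $\OOO(L+Nh)$. It can be computed in time $\tOOO\big(N(L+keh)\big)$.
\end{lemma}
\begin{proof}
Split $P(X,Y)=X^aP_1+Y^bP_0$ into two halves, and recurse. For $j\leq s$, the coefficients of the remainder of $u^j$ are integer polynomials in $c$ of degree at most $s/k$ and bitsize $\OOO(s)$. Hence the remainder of a piece of degree $s$ has $\OOO(\min(s,ke))$ coefficients, of bitsize $\OOO(L+sh)$ over a common denominator.

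The required powers of $X$ and $Y$ obey the same bounds, and they are found by repeated squaring. Reduction is needed only when $s\geq ke$. It is done by multiplication with a truncation of $(1-cu^k)^{-e}$, which again obeys these bounds. So each of the $\OOO(\log N)$ levels costs
\[ \tOOO\big((N/s)\min(s,ke)(L+sh)\big)\subset\tOOO\big(N(L+keh)\big). \qedhere \]
\end{proof}

The next lemma tests $k$ transformations at once, without adjoining roots of unity. It uses only that $\deg I_j<2d$, $d\leq N$ and $h=\lceil L/d\rceil$.

\begin{lemma}\label{lem-test}
Let $M$ be invertible and $k\leq d$. In time $\tOOO(Ndh)$ one can decide

(i) whether $\Gamma$ contains all turns about $M$ with $z^k=1$;

(ii) if it does, whether $\Gamma$ contains the flips with $z^k=\gamma$, for a given $\gamma\in\KK^*$ of height $\OOO(kh)$.
\end{lemma}
\begin{proof}
We treat one function $I_j$ at a time. Substituting $M(u,1)^\rmT$ in $A_j$ and $B_j$ gives $\tilde I:=I_j\circ M=\tilde A/\tilde B$. Write
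\[ \tilde A(u)=\sum_{i=0}^{k-1}u^iA^{[i]}(u^k),\qquad \tilde B(u)=\sum_{i=0}^{k-1}u^iB^{[i]}(u^k). \]
Put $e:=\lceil7d/k\rceil$ and $c:=2^{Ckh}$, with $C$ a large constant. The $k$ points $M(\beta)$ with $\beta^k=c$ have height at least $Ch-\OOO(h)\geq2L/d$. By \eqref{eq-mahler}, the multiplicities $\mu_\beta$ of $\tilde B$ at the points $\beta$ satisfy $\sum\mu_\beta\leq d$.

Choose $i$ so that the order $\mu$ of $B^{[i]}(v)$ at $v=c$ is minimal. Then $\mu\leq\mu_\beta$ for all $\beta$, so $\mu\leq d/k<e$. Lemma~\ref{lem-rem} yields all components of $\tilde A$ and $\tilde B$ modulo $(v-c)^e$, and hence also $i$. Put $J:=A^{[i]}/B^{[i]}$.

(i) We claim that $\tilde I$ is a function of $u^k$ if and only if
\begin{equation}\label{eq-turn}
\tilde A(u)B^{[i]}(u^k)\equiv\tilde B(u)A^{[i]}(u^k)\pmod{(u^k-c)^e}.
\end{equation}
If it is, then comparing components in $\tilde A=\tilde I\tilde B$ gives $\tilde I(u)=J(u^k)$, and \eqref{eq-turn} holds with equality. Conversely, \eqref{eq-turn} implies that $\tilde I(u)-J(u^k)$ has order at least $e-\mu-\mu_\beta$ at $\beta$. For $\zeta^k=1$, the function $\tilde I(\zeta u)-\tilde I(u)$ then has order at least $e-\mu-\mu_\beta-\mu_{\zeta\beta}$ at $\beta$. These orders sum to at least $ke-3d\geq4d$. The function has degree less than $4d$, so it is zero.

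(ii) We must decide whether $J(\gamma/v)=J(v)$. Repeat the construction with the columns of $M$ swapped and with $c/\gamma$ in place of $c$. For large $C$ the height estimate still holds. We obtain $J(1/v)=A^*(v)/B^*(v)$, where $A^*,B^*$ are known modulo $(v-c/\gamma)^e$ and $B^*$ has order at most $d/k$ at $c/\gamma$. Now test whether
\[ A^*(v/\gamma)B^{[i]}(v)\equiv B^*(v/\gamma)A^{[i]}(v)\pmod{(v-c)^e}. \]
This is clearly necessary. If it holds, then $J(\gamma/v)-J(v)$ has order at least $e-2d/k\geq5d/k$ at $c$. Its degree is less than $4d/k$, so it is zero.

As $ke\leq8d$ and $L\leq dh$, the remainders cost $\tOOO(Ndh)$. So do the final products, whose factors have $\OOO(d)$ coefficients of bitsize $\OOO(Nh)$.
\end{proof}

\subsection{Finding the candidates}
\noindent When $d$ is large compared with $L$, the group can be found directly.

\begin{lemma}\label{lem-large}
If $d>C_0L$, then $\Gamma$ can be computed in time $\tOOO(NL)$.
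\end{lemma}
\begin{proof}
By Lemma~\ref{lem-height}, $\Gamma$ consists of turns and flips about the identity matrix. The number $k$ of turns divides $d$, by Lemma~\ref{lem-prime}. We find $k$ by testing the at most $\log d$ prime powers dividing $d$. Since no substitution is needed, we test \eqref{eq-turn} as an exact identity, with any nonzero $B^{[i]}$. This also gives $I_j(t)=J_j(t^k)$, where $J_j$ is a quotient of polynomials of degree at most $N/k$ with coefficients at most $2^L$.

Suppose that $\Gamma$ contains the flips with $z^k=\gamma$. Then $\gamma\in\QQ$ by Galois stability, and $\hgt(\gamma)\leq16kL/d$. Take a nonconstant $J_j$ and put $W(v):=vJ_j'(v)$, so that $W(v)=-W(\gamma/v)$. The leading term $av^s$ of $W$ at $0$ has $s\neq0$, and the leading term at $\infty$ must be $-a\gamma^sv^{-s}$. Both are read off from the extreme coefficients of the numerator and denominator. This leaves at most two rational candidates $\gamma$, and we discard those violating the height bound.

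The values $\gamma=\pm1$ are tested by substitution. Any other candidate has height at least $1$, which forces $d/k\leq16L$. In that case we apply Lemma~\ref{lem-test}(ii) to the $J_j$, with $(d,k)$ replaced by $(d/k,1)$. This costs $\tOOO\big(N(L+d/k)\big)=\tOOO(NL)$.
\end{proof}

From now on assume $d\leq C_0L$, so that $dh=\OOO(L)$. Let $\RRR$ be the ring of integers of the unramified extension of $\QQ_p$ of degree $120$, and let $\FF$ be its residue field. We compute in $\RRR$ modulo $p^w$, where $w\log p$ is a sufficiently large constant multiple of $L$, up to rounding. We need two standard procedures.

\emph{Root finding.} The field $\FF$ can be constructed deterministically in time $\tOOO(\sqrt p)$ \cite{Shoup}. The roots in $\FF$ of a polynomial of degree $\OOO(d)$ are found by Berlekamp's trace method \cite{Berlekamp}. One takes the gcd with $X^{|\FF|}-X$ and splits it by gcds with $\mathrm{Tr}(bX)-c$, for $b$ in a basis of $\FF$ and $c\in\FF_p$. This costs $\tOOO(pd)$, which is $\tOOO(NL)$ because $p=\tOOO(N+L)$ and $d\leq\min(N,C_0L)$.

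\emph{Recognition.} Let $\delta$ be a constant and $1\leq H=\OOO(L)$. To \emph{recognize} $\alpha\in\RRR$ at height $H$, compute a shortest nonzero integer polynomial $P$ of degree at most $\delta$ with $P(\alpha)\equiv0\pmod{p^w}$, and keep it if it has bitsize $\OOO(H)$. This costs $\tOOO(L)$ \cite{ER}. Suppose that $\alpha$ is algebraic, of degree at most $\delta$ and height at most $H$. Then $P$ is no longer than the minimal polynomial, so it is kept. Moreover $P(\alpha)=0$, since by the product formula a nonzero number of bounded degree and height $\OOO(H)$ is not divisible by $p^w$. We take $\delta=120^2$.

The group $\Lambda$ may be much larger than $\Gamma$. The next lemma nevertheless locates $\Gamma$ by means of boundedly many $p$-adic pairs of points.

\begin{lemma}\label{lem-axes}
In time $\tOOO(NL)$ one can decide whether $\Lambda$ is axial, and compute modulo $p^w$ at most $31$ matrices in $\mathrm{GL}_2(\RRR)$, with columns of the form $(a_i,1)^\rmT$ or $(1,a_i)^\rmT$, $i=1,2$, such that the following holds.

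(i) If $\Lambda$ is not axial, every axis of $\Gamma$ is represented by one of the matrices.

(ii) If $\Lambda$ is axial, there is a single matrix, and $\Gamma$ consists of turns and flips about it. One also obtains a unit $\eta\in\RRR$ such that these flips satisfy $z^d=\eta$.
\end{lemma}
\begin{proof}
\emph{An invariant form.} Some integer $a\in[0,2N)$ is regular and has $\bar a\neq\bar I(\infty)$. We find it in time $\tOOO(Nd)$, by reducing $E$ modulo all the polynomials $A_0-aB_0$ with a remainder tree and taking gcds. Then we lift the factorization $\bar A-a\bar B=(A_0-aB_0)E$ modulo $p^w$, in time $\tOOO(NL)$. The first factor lifts to a form $\Phi$ of degree $d$ over $\ZZ_p$ with root set $S_a$. By \eqref{eq-Sa} and Lemma~\ref{lem-prime}, $\Gamma$ permutes the roots of $\Phi$. Clearly $\Lambda$ permutes the roots of $\bar\Phi$.

\emph{The axes modulo $p$.} Frobenius acts on $\Lambda$ as an automorphism. If $\Lambda$ is axial, the points of its main axis are therefore defined over $\FF_{p^2}$. Otherwise the automorphism group of $\Lambda$ is trivial, $S_3$, $S_4$ or $S_5$, and its exponent divides $60$. Then all elements of $\Lambda$ are defined over $\FF_{p^{60}}$, and all their fixed points over $\FF$.

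A fixed point $\theta$ of a nontrivial element of $\Lambda$ is a critical point of $\bar I$, hence not a root of $\bar\Phi$. In a coordinate with $\theta=\infty$ the element is affine, so its other fixed point is the mean of the roots of $\bar\Phi$. Accordingly, we find all critical points $\theta$ of $\bar I$ over $\FF$. For each of them we move $\theta$ to $\infty$ and this mean to $0$, and compute the gcd of the exponents occurring in the transformed $A_0$ and $B_0$. This is the number of turns in $\Lambda$ about the pair. After root finding, we thus obtain all axes over $\FF$ with their orders in time $\tOOO(d^2)$. This shows whether $\Lambda$ is axial. If it is, we keep only the main axis. Otherwise we keep all axes.

\emph{Lifting an axis.} Take a kept axis, of order $l\geq2$. Let $M(a_1,a_2)$ be a matrix of the stated form that represents it at $(\bar a_1,\bar a_2)$, and write
\[ \Phi\big(M(a_1,a_2)(u,v)^\rmT\big)=\sum_{i=0}^dc_i(a_1,a_2)\,u^iv^{d-i}. \]
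Let $\Psi=\sum\bar c_iu^iv^{d-i}$ be the reduction at $(\bar a_1,\bar a_2)$. It is squarefree, $\bar c_0\bar c_d\neq0$, and $\bar c_i=0$ unless $l$ divides $i$.

The derivatives with respect to $a_1$ and $a_2$ reduce to $\alpha u\Psi_u+\beta u\Psi_v$ and $\alpha'v\Psi_v+\beta'v\Psi_u$. Here $\beta\beta'\neq0$, because the derivative of a column is not parallel to that column. At the indices $i\equiv\pm1\pmod l$ only $u\Psi_v$ and $v\Psi_u$ contribute, and these two forms have no other terms. They are linearly independent, since $\Psi_u$ and $\Psi_v$ are coprime of degree $d-1\geq2$. We can therefore choose indices $i,j\equiv\pm1\pmod l$ for which the system
\begin{equation}\label{eq-hensel}
c_i(a_1,a_2)=c_j(a_1,a_2)=0
\end{equation}
has invertible Jacobian at $(\bar a_1,\bar a_2)$. For $l\geq3$ we take $(i,j)=(1,d-1)$. This is allowed because $\bar c_2=\bar c_{d-2}=0$, so that the Jacobian is diagonal with entries $\beta d\bar c_0$ and $\beta'd\bar c_d$.

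By Hensel's lemma, \eqref{eq-hensel} has exactly one solution above $(\bar a_1,\bar a_2)$ in the algebraic closure of $\QQ_p$, and it lies in $\RRR^2$. Newton's iteration computes it in time $\tOOO(dL)$. This gives our matrices.

\emph{Proof of (i).} Let $\varphi\in\Gamma$ have order $l'\geq2$. Its axis lifts a kept axis, whose order $l$ is a multiple of $l'$. Evaluate the $c_i$ at the axis of $\varphi$. Since $\varphi$ permutes the roots of $\Phi$ and $c_0\neq0$, we have $c_i=0$ unless $l'$ divides $i$. So the axis of $\varphi$ is the solution of \eqref{eq-hensel}.

\emph{Proof of (ii).} The condition $c_1=c_{d-1}=0$ is unchanged by scaling or swapping the columns of $M$. It is thus a condition on the unordered pair of points, and it is invariant under $\Gamma$. Since $\Lambda$ preserves its main axis, any $\varphi\in\Gamma$ maps the lifted pair to a lift of the main axis satisfying the same condition. By uniqueness, $\varphi$ preserves the lifted pair. Finally, a flip $u\mapsto z/u$ in $\Gamma$ permutes the $d$ roots of $\sum c_iu^i$. Taking their product gives $z^d=(c_0/c_d)^2=:\eta$.
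\end{proof}

\subsection{The complete algorithm}
\noindent The pieces are assembled in Algorithm {\tt Fix}. All its tests are made with Lemma~\ref{lem-test}. An involution is tested as a turn with $k=2$ about its own axis.

\begin{algorithm}[h!]
\begin{algorithmic}[1]
\REQUIRE Rational functions $I_j$ as in Section~\ref{sec-setting}.
\ENSURE Their fixing group $\Gamma$.
\STATE Find $p$, $I$ and $d$. If $d>C_0L$, return the group given by Lemma~\ref{lem-large}.
\STATE Compute the matrices of Lemma~\ref{lem-axes}, and record the trivial group.
\STATE For each matrix, recognize $a_1,a_2$ at height $\OOO(h)$. Replace $a_1,a_2$ in all ways by roots of the resulting polynomials. For each invertible $M$ so obtained, let $\KK$ be the field generated by its entries. Find the number $k$ of turns about $M$ in $\Gamma$ by testing the prime powers dividing $d$, and record this group of turns.
\STATE If $\Lambda$ is axial, recognize $\eta$ at height $\OOO(dh)$, giving a polynomial $P_\eta$. For each $(M,k)$ from Step 3, recognize every root in $\RRR$ of $X^{d/k}-\eta$ at height $\OOO(kh)$. Test the distinct roots $\gamma\in\KK^*$ of the resulting polynomials for which $P_\eta(\gamma^{d/k})=0$. Record the groups $(M,k,\gamma)$ that pass.
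\STATE If $\Lambda$ is axial, take each root $z\in\RRR$ of $X^d-\eta$ and form the matrix of the flip $z/u$ about the matrix from Step 2. Divide it by a unit entry. If the result is congruent modulo $p^w$ to a rational matrix $R_z$ with entries of height $\OOO(h)$ and trace zero, test the involution $R_z$. If it passes, record the group it generates.
\STATE If a recorded group has more than $60$ elements, return the largest one. Otherwise return the union of the recorded groups.
\end{algorithmic}
\caption*{{\bf Algorithm} {\tt Fix}. A branch is skipped when recognition returns no polynomial.}
\end{algorithm}

\begin{theorem}\label{th-correct}
Algorithm {\tt Fix} computes $\Gamma$, and Steps 3--5 make $\OOO(\log d)$ tests.
\end{theorem}
\begin{proof}
The tests are exact, so every recorded group lies in $\Gamma$. We show that nothing is missed.

Suppose that a matrix from Step 2 represents an axis of $\Gamma$. Then $a_1,a_2$ have height $\OOO(h)$ by Lemma~\ref{lem-height}. If $|\Gamma|\leq60$, they have degree at most $120$, because the points of all axes form a Galois stable set. If $|\Gamma|>60$, then $\Lambda$ is axial and the matrix represents the main axis of $\Gamma$, so they have degree at most $2$. In both cases the exact matrix occurs in Step 3. Its number of turns divides $d$, and is thus found correctly. When $\Lambda$ is not axial, Lemma~\ref{lem-axes}(i) now shows that every element of $\Gamma$ is recorded.

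Let $\Lambda$ be axial, so that $\Gamma$ consists of turns and flips about the matrix from Step 2. Suppose first that $\Gamma$ contains a nontrivial turn. Then the exact $M$ and $k$ occur in Step 3. If $\Gamma$ also contains flips, with $z^k=\gamma$, then $\gamma\in\KK$ by Galois stability. Moreover $\hgt(z)=\OOO(h)$ and $\gamma^{d/k}=\eta$. Hence $\gamma$ and $\eta$ lie in $\RRR$, have degree at most $\delta$, and have heights $\OOO(kh)$ and $\OOO(dh)$. So Step 4 records $\Gamma$.

Suppose instead that $\Gamma$ contains no nontrivial turn. Then it is trivial or generated by a single flip. Such a flip is rational, by Galois stability, and has height $\OOO(h)$. Its parameter $z$ lies in $\RRR$ and satisfies $z^d=\eta$. So Step 5 records $\Gamma$.

It remains to count the tests. Step 3 makes $\OOO(\log d)$. In Step 4 there are boundedly many possible values of $\gamma^{d/k}$. Two candidates with the same value differ by a root of unity in $\KK$, and $\KK$ contains boundedly many of these.

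Let $R_z,R_{z'}$ be two candidates in Step 5. Modulo $p^w$, their product is conjugate to a unit multiple of $\mathrm{diag}(z,z')$, so $(R_zR_{z'})^d$ is scalar modulo $p^w$. Its entries have height $\OOO(dh)=\OOO(L)$, so by the choice of $w$ it is scalar. An element of finite order in $\mathrm{PGL}_2(\QQ)$ has order $1,2,3,4$ or $6$. Hence $(\bar z/\bar z')^{12}=1$. Distinct roots of $X^d-\eta$ have distinct reductions, so there are at most $12$ candidates.
\end{proof}

\section{Determining the symmetries}\label{sec-find}
\noindent By Theorem~\ref{th-crit}, Algorithm {\tt Fix} applied to $I_1,\ldots,I_\nu$ returns $\Gamma_\bfx$. We now select the real elements and find the isometries.

If $|\Gamma_\bfx|\leq60$, the elements have bounded degree and we inspect them one by one. If $|\Gamma_\bfx|>60$, all elements are real. Indeed, the main axis is stable under complex conjugation, so by Lemma~\ref{lem-real} it consists of two conjugate points. In a coordinate $u$ in which these points are $0,\infty$ and the real line is $|u|=1$, all turns in the group are real. The conjugate of the flip with parameter $z$ is the flip with parameter $z/|z|^2$. It also lies in $\Gamma_\bfx$, so $|z|^2$ is a root of unity. Thus $|z|=1$, and the flip is real. Note also that the main axis is not $\{0,\infty\}$, so that $k\leq d\leq C_0L$ in this case, in the notation of Section~\ref{sec-detect}.

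Choose integers $t_0,\ldots,t_\nu$ that are not poles and whose images are affinely independent. For real $\varphi\in\Gamma_\bfx$, let $\mB$ and $\mC$ be the $n\times\nu$ matrices with columns $\bfx(t_i)-\bfx(t_0)$ and $\bfx(\varphi(t_i))-\bfx(\varphi(t_0))$. By \eqref{eq-fund}, the symmetry, extended by the identity in the normal directions, is given by
\begin{equation}\label{eq-Q}
\mQ=\mI+(\mC-\mB)(\mB^\rmT\mB)^{-1}\mB^\rmT,\qquad \bfb=\bfx\big(\varphi(t_0)\big)-\mQ\bfx(t_0).
\end{equation}

If $|\Gamma_\bfx|\leq60$, we output $\mQ$ and $\bfb$ for each symmetry. Otherwise we treat all turns at once, and likewise all flips, by keeping $z$ as a variable modulo $z^k-1$ or $z^k-\gamma$. The entries of $\mQ$ and $\bfb$ are then fractions of polynomials in $z$ of degree less than $k$, and the symmetries are their values at the $k$ roots. The denominators do not vanish there, because $\bfx$ is in lowest terms and $\varphi(t_i)$ is not a pole.

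\begin{example}\label{ex-big}
Let $a$ be a positive even integer, let $u=(t-i)/(t+i)$, and consider
\[ \bfx(t)=\big(u^k,\ \mathrm{Re}\,((a+i)u)\big)\in\CC\times\RR=\RR^3 . \]
This proper parametrization has degree $m=2k$, and bitsize $L=\Theta(\log a)$ when $a\geq2^m$. With $\omega=(a-i)/(a+i)$, the flip $u\mapsto\omega/u$ induces a mirror symmetry. It acts on the factor $\CC$ as complex conjugation followed by multiplication by $\omega^k$. The matrix $\mQ$ therefore has entries with $\Theta(mL)$ bits, and $\bfx\circ\varphi$ takes $\Theta(m^2L)$ bits to write down. This is why Lemma~\ref{lem-test} avoids full substitution.
\end{example}

\section{Performance}\label{sec-perf}

\subsection{Complexity}

\begin{theorem}\label{th-fix}
Let a bounded number of rational functions, not all constant, be given as quotients of integer polynomials of degree at most $N$ and bitsize at most $L$, not necessarily in lowest terms. Their fixing group in $\mathrm{PGL}_2(\CC)$ can be computed deterministically in $\tOOO(NL)$ bit operations.
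\end{theorem}
\begin{proof}
The normalizations in Section~\ref{sec-setting} replace $N$ and $L$ by $\OOO(N)$ and $\OOO(L+\log N)$. We go through Algorithm {\tt Fix}.

\emph{Step 1}. The $6L+1$ primes are $\tOOO(N+L)$ and are found by a sieve. A remainder tree reduces one coefficient modulo all of them in time $\tOOO(L)$. There are $\OOO(N)$ coefficients, and $\OOO(L)$ modular gcds of cost $\tOOO(N)$ each. Lemma~\ref{lem-large} covers the case $d>C_0L$. In the other steps $dh=\OOO(L)$.

\emph{Step 2}. This takes $\tOOO(NL)$ operations by Lemma~\ref{lem-axes}.

\emph{Steps 3--5}. By Theorem~\ref{th-correct} there are $\OOO(\log d)$ tests, each of cost $\tOOO(Ndh)=\tOOO(NL)$. We also need the roots in $\FF$ of boundedly many binomials of degree at most $d$. These $\OOO(d)$ roots are simple, and each is lifted and recognized or reconstructed in time $\tOOO(L)$. Each power $\gamma^{d/k}$ has height $\OOO(L)$ and costs $\tOOO(L)$. The total is $\tOOO(NL)$.

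\emph{Step 6}. This involves boundedly many algebraic numbers of bounded degree and height $\OOO(L)$.
\end{proof}

\begin{theorem}\label{th-main}
Fix $n$. For a proper parametrization of degree $m$ and bitsize $L$ of a curve in $\RR^n$ as in Section~\ref{sec-prelim}, all symmetries can be computed deterministically in $\tOOO(mL)$ bit operations, in the form described in Section~\ref{sec-find}. For $n\geq3$, every deterministic algorithm needs $\Omega(mL)$ bit operations in the worst case.
\end{theorem}
\begin{proof}
A bounded number of derivatives, sums and products gives $\nu$ and the functions $I_1,\ldots,I_\nu$, as unreduced fractions of degree $\OOO(m)$ and bitsize $\OOO(L+\log m)$. Theorems~\ref{th-crit} and~\ref{th-fix} then give $\Gamma_\bfx$ in time $\tOOO(mL)$.

To find the $t_i$, write $\bfx=(P_1,\ldots,P_n)/P_0$, with $P_0$ the product of the denominators. The coefficient matrix of $P_0,\ldots,P_n$ has rank $\nu+1$. Elimination finds a nonzero minor of that order, which has $\OOO(L+\log m)$ bits. Take the least prime $q>2nm$ dividing neither this minor nor the leading coefficient of $P_0$, and evaluate $(P_0,\ldots,P_n)$ modulo $q$ at $0,\ldots,2nm$. At least $nm+1$ of these vectors have nonzero first entry, and by interpolation they span a space of dimension $\nu+1$. A basis among them gives $t_0,\ldots,t_\nu$ in time $\tOOO(mL)$.

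If $|\Gamma_\bfx|\leq60$, then \eqref{eq-Q} requires boundedly many values of $\bfx$ at points of bounded degree and height $\OOO(L+\log m)$. Each costs $\tOOO(mL)$, by Lemma~\ref{lem-rem} with $k=e=1$. Otherwise $k=\OOO(m)$ and $kh=\OOO(L+\log m)$. The homogeneous coordinates of $\varphi(t_i)$ are linear in $z$, with coefficients of height $\OOO(h+\log m)$. Lemma~\ref{lem-rem} with $e=1$ then gives the numerators and denominators of $\bfx(\varphi(t_i))$ in time $\tOOO(mL)$. These have $k$ coefficients of bitsize $\tOOO(L+mh)$, so evaluating \eqref{eq-Q} also costs $\tOOO(mL)$.

For the lower bound, let $m\geq4$ and consider
\[ \bfx(t)=\Big(t,\ 1/t,\ \sum_{|i|\leq m/2}a_it^i\Big), \]
where $a_i=a_{-i}$ are positive integers of bitsize $L$. Exchanging the first two coordinates is a symmetry. It ceases to be one if any bit of any $a_i$ with $i\neq0$ is changed. A correct algorithm must therefore read $\Omega(mL)$ bits of this input.
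\end{proof}

\subsection{Comparison to previous methods}
\noindent For fixed bitsize, which is the setting of \cite{AHM15}, Theorem~\ref{th-main} gives $\tOOO(m)$ bit operations in place of $\tOOO(m^5)$ integer operations. The method of \cite{AHM15} starts from bivariate polynomials that can have on the order of $m^2$ terms, so a faster gcd alone could not achieve this bound. The method of \cite{LRS} is univariate, but it checks its candidates one at a time, and its quasi-linear estimate counts field operations on generic input. Theorem~\ref{th-fix} accounts for coefficient growth and also covers groups whose order grows with the degree.

\section{Conclusion}
\noindent The symmetries of a rational space curve can be computed in essentially the time needed to read its parametrization. Curvature and torsion alone do not identify the M\"obius transformations of these symmetries, even for polynomial curves, but one further invariant does.

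Our result is asymptotic. The constants, in particular $C_0$ and the degree of $\FF$, are large, and we have not implemented the algorithm. As in \cite{AHM15}, properness is an assumption on the input. We have not addressed whether the same bound holds for deciding if two curves are similar or projectively equivalent.

\begin{thebibliography}{99}
\bibitem{ACG} J.G. Alc\'azar, H.A. \c{C}oban, U. G\"oz\"utok, Detecting affine equivalences between certain types of parametric curves, in any dimension, arXiv:2403.16636.
\bibitem{AHM14} J.G. Alc\'azar, C. Hermoso, G. Muntingh, Detecting symmetries of rational plane and space curves, Comput. Aided Geom. Design 31 (2014) 199--209.
\bibitem{AHM15} J.G. Alc\'azar, C. Hermoso, G. Muntingh, Symmetry detection of rational space curves from their curvature and torsion, Comput. Aided Geom. Design 33 (2015) 51--65.
\bibitem{AHM18} J.G. Alc\'azar, C. Hermoso, G. Muntingh, Similarity detection of rational space curves, J. Symbolic Comput. 85 (2018) 4--24.
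\bibitem{Beauville} A. Beauville, Finite subgroups of $\mathrm{PGL}_2(K)$, Contemp. Math. 522 (2010) 23--29.
\bibitem{Berlekamp} E.R. Berlekamp, Factoring polynomials over large finite fields, Math. Comp. 24 (1970) 713--735.
\bibitem{BLV} M. Bizzarri, M. L\'avi\v{c}ka, J. Vr\v{s}ek, Computing projective equivalences of special algebraic varieties, J. Comput. Appl. Math. 367 (2020) 112438.
\bibitem{BG} E. Bombieri, W. Gubler, Heights in Diophantine Geometry, Cambridge University Press, 2006.
\bibitem{BZ} E. Bombieri, U. Zannier, Algebraic points on subvarieties of $\mathbb{G}_m^n$, Internat. Math. Res. Notices (1995) 333--347.
\bibitem{Boutin} M. Boutin, Numerically invariant signature curves, Int. J. Comput. Vision 40 (2000) 235--248.
\bibitem{Calabi} E. Calabi, P.J. Olver, C. Shakiban, A. Tannenbaum, S. Haker, Differential and numerically invariant signature curves applied to object recognition, Int. J. Comput. Vision 26 (1998) 107--135.
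\bibitem{ER} F. Eisenbrand, G. Rote, Fast reduction of ternary quadratic forms, in: Cryptography and Lattices, Lecture Notes in Comput. Sci. 2146, Springer, 2001, 32--44.
\bibitem{FMV} X. Faber, M. Manes, B. Viray, Computing conjugating sets and automorphism groups of rational functions, arXiv:1202.5557.
\bibitem{GG} J. von zur Gathen, J. Gerhard, Modern Computer Algebra, third edition, Cambridge University Press, 2013.
\bibitem{GCSA} U. G\"oz\"utok, H.A. \c{C}oban, Y. Sa\u{g}{\i}ro\u{g}lu, J.G. Alc\'azar, A new method to detect projective equivalences and symmetries of rational 3D curves, arXiv:2110.05436.
\bibitem{GRS} J. Gutierrez, R. Rubio, D. Sevilla, Computing the fixing group of a rational function, arXiv:0805.2331.
\bibitem{HJ} M. Hauer, B. J\"uttler, Projective and affine symmetries and equivalences of rational curves in arbitrary dimension, J. Symbolic Comput. 87 (2018) 68--86.
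\bibitem{KLL} R. Kannan, A.K. Lenstra, L. Lov\'asz, Polynomial factorization and nonrandomness of bits of algebraic and some transcendental numbers, Math. Comp. 50 (1988) 235--250.
\bibitem{KRV} I.A. Kogan, M. Ruddy, C. Vinzant, Differential signatures of algebraic curves, arXiv:1812.11388.
\bibitem{LRS} R. Lercier, C. Ritzenthaler, J. Sijsling, Fast computation of isomorphisms of hyperelliptic curves and explicit Galois descent, arXiv:1203.5440.
\bibitem{Pan} V.Y. Pan, Univariate polynomials: nearly optimal algorithms for numerical factorization and root-finding, J. Symbolic Comput. 33 (2002) 701--733.
\bibitem{Shoup} V. Shoup, New algorithms for finding irreducible polynomials over finite fields, Math. Comp. 54 (1990) 435--447.
\end{thebibliography}

\end{document}
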